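\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\P{{\mathbf{P}}}
\def\NP{{\mathbf{NP}}}
\def\KP{{\mathbf{KP}}}
\def\AGP{{\mathbf{AGWP}}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}

\begin{document}

\title{Knapsack problems in Baumslag--Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the knapsack problem is decidable, in exponential time, in every Baumslag--Solitar group $BS(p,q)$. This answers a question of Ganardi, Lohrey and Zetzsche. If $|p|\ne|q|$ and one of $p,q$ divides the other, the problem is $\NP$-complete. The exponential time algorithm works in all generalized Baumslag--Solitar groups with virtually cyclic modular group.
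\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In~\cite{MNU}, Myasnikov, Nikolaev and Ushakov formulate the knapsack problem for an arbitrary group (see Section~\ref{sec:prelim} for definitions) and solve it in hyperbolic groups. Its behavior under group constructions has been studied since then. Free products are treated by Frenkel, Nikolaev and Ushakov~\cite{FNU}, and amalgams and HNN extensions over finite subgroups by Lohrey and Zetzsche~\cite{LZ16}. For splittings over infinite cyclic subgroups, decidability has been open even for the simplest examples, the Baumslag--Solitar groups
\[
BS(p,q)=\langle a,t\mid ta^pt^{-1}=a^q\rangle,\qquad p,q\in\Z\setminus\{0\}.
\]
These groups are the subject of the present paper.

Dudkin and Treyer~\cite{DT} proved that the knapsack problem in $BS(p,q)$ is decidable for coprime $p,q>1$. Ganardi, Lohrey and Zetzsche~\cite{GLZ} showed that it is $\NP$-complete in the solvable groups $BS(1,q)$, $q\ge 2$, where even membership in rational subsets is decidable~\cite{CCZ}. They leave open decidability for $\gcd(p,q)>1$, as well as the complexity for $p,q\ge 2$.

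Our starting point is the big powers argument of~\cite[Section~5]{FNU}. In a solution of a knapsack equation over a free product, each long power splits into a few pieces, and each long piece cancels against a piece of another power. A common period can be deleted from both pieces, so there is a short solution. In $BS(p,q)$ the pieces pair off in the same way, but a period can no longer be deleted. The two pieces enclose a power $a^z$, and each period applies a partially defined affine map to $z$. We therefore keep the number of periods as a variable. This turns a knapsack equation into an arithmetic expression in which each variable occurs once, and we shorten solutions of that expression instead.

\subsection{Preliminaries}\label{sec:prelim}

We write $\N=\{0,1,2,\ldots\}$. Let $G$ be a finitely generated group.

\medskip
\noindent{\bf The knapsack problem $\KP(G)$:} Given $g_1,\ldots,g_m,g\in G$ as words in the generators, decide whether $g_1^{x_1}\cdots g_m^{x_m}=g$ for some $x_1,\ldots,x_m\in\N$.

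\medskip
We use the following description of generalized Baumslag--Solitar groups. Let $\Gamma$ be a finite connected graph. An oriented edge $e$ has origin $e_-$, terminus $e_+$, inverse $\bar e$, and a label $p_e\in\Z\setminus\{0\}$. Consider the group generated by the edges and by letters $a_v$, one for each vertex, with relations
\[
e\bar e=1,\qquad e\,a_{e_+}^{p_e}\,\bar e=a_{e_-}^{p_{\bar e}}.
\]
From now on, a {\em word} is an expression $w=a^{c_0}e_1a^{c_1}\cdots e_na^{c_n}$, where $e_1\cdots e_n$ is a path in $\Gamma$ and each $a$ stands for the letter of the current vertex. The exponents are written in binary. The factors $e_i$ and $a^{c_i}$ are the {\em syllables} of $w$, and $\|w\|=n$ is its {\em edge length}. A word is {\em closed} if its path is. The closed words at a fixed vertex represent a subgroup $G$, called a {\em generalized Baumslag--Solitar (GBS) group}. For a single loop $t$ with $p_t=p$ and $p_{\bar t}=q$ we get $BS(p,q)$.

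A {\em pinch} is a factor $ea^c\bar e$ with $p_e\mid c$. It equals $a^{\Delta(e)c}$, where $\Delta(e)=p_{\bar e}/p_e$. A word without pinches is {\em reduced}. By Britton's lemma~\cite[Chapter~I, Theorem~11]{Serre}, each $a_v$ has infinite order, and a closed word of positive edge length that equals a power of $a$ contains a pinch.

Setting $\Delta(a_v)=1$ gives a homomorphism $\Delta$ to $\Q^*$, and $\Delta(G)$ is the {\em modular group} of $G$. It is virtually cyclic exactly when the group $\{|\Delta(g)| : g\in G\}$ is generated by a single rational number $\mu\ge 1$. In that case we say that $G$ {\em has modulus $\mu$}. The group $BS(p,q)$ has modulus $\max(|q/p|,|p/q|)$.

The group is fixed throughout, and implied constants may depend on it. Exponential time means deterministic time $2^{n^{O(1)}}$ on inputs of length $n$.

\subsection{Results and open questions}\label{sub:results}

We consider three questions, the first two of which come from~\cite{GLZ}.
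\begin{itemize}
\item[Q1.] Is $\KP(BS(p,q))$ decidable for all $p,q$?
\item[Q2.] What is its complexity?
\item[Q3.] Do the answers extend to GBS groups?
\end{itemize}

The answer to Q1 is positive. In Section~\ref{sec:powers} we reduce the knapsack problem in a GBS group of modulus $\mu$ to finding zeros of expressions that we call $\mu$-terms. We solve the latter problem for integer $\mu$ in Section~\ref{sec:integer}, and for all other $\mu$ in Section~\ref{sec:fraction}.

Concerning Q2, we show that $\KP(BS(p,q))$ is always decidable in exponential time. To our knowledge, this bound is new also for coprime $p,q>1$. The problem is in $\P$ if $|p|=|q|$, and $\NP$-hard otherwise. It is $\NP$-complete if $|p|\ne|q|$ and one of $p,q$ divides the other (Corollary~\ref{co:bs}). When neither divides the other, we do not close the gap between $\NP$ and exponential time.

As for Q3, the exponential time bound holds in every GBS group with virtually cyclic modular group (Theorem~\ref{th:main}). Removing this hypothesis would require an algorithm for the equations $\sum c_i2^{x_i}3^{y_i}=c$ with any number of summands (Proposition~\ref{pr:units}). We know of no such algorithm.

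We leave two questions open.
\begin{itemize}
\item[OQ1.] Does $\KP(BS(2,3))$ belong to $\NP$?
\item[OQ2.] Is the knapsack problem decidable in every GBS group?
\end{itemize}

\section{Cancellation of big powers}\label{sec:powers}

Fix a rational number $\mu\ge1$. A {\em $\mu$-term}, or simply a {\em term}, is an expression of one of the following forms, in which no variable occurs twice:
\begin{itemize}
\item[(T1)] a constant $c\in\Z$;
\item[(T2)] $d\cdot x$, where $d\in\Z$ and $x$ is a variable, called {\em linear};
\item[(T3)] $\tau+\tau'$, where $\tau,\tau'$ are terms;
\item[(T4)] $\gamma\mu^{ky}\cdot\tau$, where $\tau$ is a term, $\gamma\in\Q^*$, $k\in\Z$, and $y$ is a variable, called {\em exponential}.
\end{itemize}
If $k=0$ in (T4), we drop $y$ and write $\gamma\cdot\tau$. If $\mu=1$, we always take $k=0$. We view a term as a rooted tree whose nodes are its subterms. Nodes (T1) and (T2) are leaves, a node (T3) has two children, and a node (T4) has the single child $\tau$.

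An assignment of values in $\N$ to the variables is {\em admissible} if every node gets an integer value. For instance, a subterm $\frac1D\cdot(\tau-r)$ imposes the condition $\tau\equiv r\pmod D$. A {\em zero} of a term is an admissible assignment that gives the root the value $0$. The {\em size} of a term is the sum of the number of nodes, the numbers $|k|$, and the binary lengths of all $|c|$, all $|d|$, and the numerators and denominators of all $|\gamma|$.

For the rest of this section, $G$ is a GBS group of modulus $\mu$. The first lemma describes two periodic words that cancel around a power of $a$.

\begin{lemma}\label{le:band}
Let $U,V$ be reduced closed words at the same vertex, with $\Delta(U)=\mu^k$. Let $f$ be the partial map on $\Z$ defined by $Ua^zV=a^{f(z)}$. In polynomial time one can decide whether $f\circ f$ has non-empty domain. If it does, one can also compute a term $\theta(z,y)$, with one variable $y$ and one leaf reserved for an integer $z$, such that:
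\begin{enumerate}
\item if $\theta$ is admissible at $(z,y)$, then $f^y(z)$ is defined and equals $\theta(z,y)$;
\item if $y\ge1$ and $f^y(z)$ is defined, then $\theta$ is admissible at $(z,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda=\Delta(U)$. A pinch in $Ua^zV$ can only be formed by the last edge of $U$ and the first edge of $V$, and the same is true after that pinch is removed. So $f$ is empty unless the path of $V$ is inverse to the path of $U$. In the latter case $f$ is a composition of translations and of the partial maps $p_es\mapsto p_{\bar e}s$, one for each edge $e$ of $U$. Solving one linear congruence per edge, we find in polynomial time that either $f$ is empty, or it is given by
\[
f(r+Ms)=r'+\lambda Ms,\qquad s\in\Z,
\]
where $M>0$ divides the product of the labels $p_e$ along $U$.

Put $D=\gcd(M,\lambda M)$, and write $\lambda M=AD$ and $M=BD$. The image of $f$ meets its domain if and only if $r\equiv r'\pmod D$. Assume this, and put $c=(r'-r)/D$. In the coordinate $w=(z-r)/D$, the map $f$ is $Bs\mapsto c+As$.

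If $\lambda=1$, then $A=B=1$, and the following term, in which $y$ is linear, is as required:
\[
\theta=r+D\cdot\Bigl(\tfrac1D\cdot(z-r)+c\cdot y\Bigr).
\]

Let $\lambda\ne1$, and put $W=(B-A)w-cB$. At $w=Bs$ we have $W=B((B-A)s-c)$, and at $w=c+As$ we have $W=A((B-A)s-c)$. Thus $f$ multiplies $W$ by $\lambda$. Since $A$ and $B$ are coprime, an integer $w$ is divisible by $B$ if and only if $W$ is. By induction on $y$, for $w\in\Z$ the value $f^y(z)$ is defined if and only if $B^y\mid W$, that is, if and only if $\lambda^yW\in\Z$. In that case the $w$-coordinate of $f^y(z)$ is the integer $(\lambda^yW+cB)/(B-A)$. Moreover, if $f(z)$ is defined, then $w\in\Z$. Hence we may take
\[
\theta=r+D\cdot\Bigl(\tfrac1{B-A}\cdot\Bigl(\mu^{ky}\cdot\bigl((B-A)\cdot\bigl(\tfrac1D\cdot(z-r)\bigr)-cB\bigr)+cB\Bigr)\Bigr).\qedhere
\]
\end{proof}

Note that common divisors of the labels only contribute to the congruence modulo $D$, which does not depend on $y$. This is why we need no coprimality assumption.

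\begin{proposition}\label{pr:reduction}
There is a non-deterministic polynomial time procedure that, given an instance of $\KP(G)$, outputs a $\mu$-term on each branch that does not abort. The instance is positive if and only if one of these terms has a zero.
\end{proposition}

\begin{proof}
Removing a pinch multiplies an exponent by a bounded factor, so closed words can be cyclically reduced in polynomial time. We may therefore write the instance as
\begin{equation}\label{eq:knapsack}
h_0g_1^{x_1}h_1\cdots g_m^{x_m}h_m=1,
\end{equation}
where the $h_i$ are words and each $g_i$ is a closed word of one of two kinds. Either $g_i=a^{d_i}$, or $g_i=e_1a^{c_1}\cdots e_na^{c_n}$ with $n\ge 1$ and all positive powers of $g_i$ are reduced. In the second case we call $g_i$ {\em hyperbolic}. Let $E$ be the total edge length of all $g_i$ and $h_i$.

The procedure guesses the following data.
\begin{enumerate}
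\item A value of $x_i$ for each hyperbolic $g_i$, such that the left side of~\eqref{eq:knapsack} has at most $2(E+2E^2)$ edges. The other $x_i$ remain variables. We call the result the {\em skeleton}.
\item A non-crossing perfect matching of the edges of the skeleton, in which each pair has the form $(e,\bar e)$.
\item A set of {\em marked} pairs. Each of them has its left edge in the power of some $g_i$ and its right edge in the power of some $g_j$, with $i<j$.
\end{enumerate}
For a marked pair, let $U$ be the $2\|g_j\|$-th power of the cyclic shift of $g_i$ that begins with the left edge of the pair. Let $V$ be the $2\|g_i\|$-th power of the cyclic shift of $g_j$ that ends with the right edge. Take a new variable $y$, and insert $U^y$ just before the left edge and $V^y$ just after the right edge. For all values of the variables, the resulting word $\Omega$ is the left side of~\eqref{eq:knapsack} for suitable $x_1,\ldots,x_m\in\N$. The number $\Delta(U)=\Delta(g_i)^{2\|g_j\|}$ is positive, so it equals $\mu^k$ with $|k|=O(E^2)$, and Lemma~\ref{le:band} applies. The procedure aborts if $f\circ f$ is empty for some marked pair.

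Otherwise it translates $\Omega$ into a term, working outwards from the innermost pairs. A syllable $a^c$ becomes $c$, a power $(a^{d_i})^{x_i}$ becomes $d_i\cdot x_i$, and a concatenation becomes a sum. If the factor between a matched pair $e,\bar e$ has become $\tau$, then this factor together with the pair becomes $\tau'=p_{\bar e}\cdot(\frac1{p_e}\cdot\tau)$. If the pair is marked, we include $U^y$ and $V^y$ and pass to $\theta(\tau',y)$. The final term has polynomial size. By induction and Lemma~\ref{le:band}(1), under an admissible assignment each of these factors equals $a^z$, where $z$ is the value of its term. So a zero of the term gives a solution of~\eqref{eq:knapsack}.

Conversely, fix a solution of~\eqref{eq:knapsack}. Removing pinches until no edges are left, we obtain a non-crossing perfect matching of the edges of the left side. The factor between a matched pair $e,\bar e$ equals $a^c$ with $p_e\mid c$. No pair lies inside a single power $g_i^{x_i}$, since an innermost such pair would be a pinch.

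For $i<j$, call the set of pairs that join $g_i^{x_i}$ to $g_j^{x_j}$ a {\em band}. Any two pairs of a band are nested. An edge between their left edges is not matched inside $g_i^{x_i}$, so it is matched with an edge between their right edges, and symmetrically. Hence a band occupies consecutive edges in each of the two powers.

Put $L=2\|g_i\|\|g_j\|$. If the band has at most $2L$ pairs, leave it as it is. Otherwise write the number of its pairs as $n_0+yL$, with $1\le n_0\le L$ and $y\ge2$. Keep the $n_0$ innermost pairs and mark the outermost of them. The remaining edges of the band are the edges of a factor $U^y$ just before the marked pair and of a factor $V^y$ just after it. Delete these two factors.

Factors deleted for different bands are disjoint, and each of them consists of whole periods. So what is left of $g_i^{x_i}$ is again a power of $g_i$. At most $E$ pairs have an edge in some $h_i$, and at most $\sum_{i<j}4\|g_i\|\|g_j\|\le 2E^2$ other pairs are left. We have thus obtained data (1)--(3).

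If a marked pair and its contents equal $a^z$, then $U^sa^zV^s$ is a power of $a$ for every $s\le y$, because it equals a factor that begins and ends with matched edges. So $f^y(z)$ is defined. Since $y\ge2$, the procedure does not abort. By Lemma~\ref{le:band}, the numbers $y$ and the remaining $x_i$ form a zero of the output term.
\end{proof}

We fix some notation for the next two sections. Given an assignment, $z_v$ denotes the value of a node $v$. The {\em level} $n_v$ of $v$ is the sum of the numbers $ky$ over all nodes (T4) strictly above $v$.

\section{Terms with an integer base}\label{sec:integer}

For an integer $b\ge2$ and $X\ge 1$, let $V_b(X)$ be the largest power of $b$ dividing $X$. By a theorem of Gu\'epin, Haase and Worrell~\cite{GHW}, the existential theory of $(\N,+,V_b)$, with coefficients written in binary, belongs to $\NP$. The encoding below adapts the one used for $BS(1,q)$ in~\cite{GLZ}.

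\begin{proposition}\label{pr:integer}
If $\mu$ is an integer, then deciding whether a $\mu$-term has a zero is in $\NP$.
\end{proposition}

\begin{proof}
Put $b=\max(\mu,2)$. For each node $v$ introduce an unknown power $S_v\ge1$ of $b$ and an unknown integer $X_v$ divisible by $S_v$. Require $X_v=0$ at the root, and impose the following conditions according to the type of $v$:
\begin{itemize}
\item[(T1)] $X_v=cS_v$;
\item[(T2)] $X_v=dX'_v$ for some $X'_v\ge0$ divisible by $S_v$;
\item[(T3)] $S_u=S_{u'}=S_v$ and $X_v=X_u+X_{u'}$, where $u,u'$ are the children of $v$;
\item[(T4)] $X_v=\gamma X_u$ and $S_u=b^{ky}S_v$ for some $y\in\N$, where $u$ is the child of $v$.
\end{itemize}
A solution of this system gives a zero of the term with $z_v=X_v/S_v$. Conversely, a zero gives the solution $S_v=b^{n_v+K}$, $X_v=S_vz_v$, for any sufficiently large $K$.

The system can be written as an existential sentence of polynomial length. Integers are differences of natural numbers. A number $S\ge1$ is a power of $b$ if and only if $V_b(S)=S$, and then $S\mid X$ if and only if $X=0$ or $V_b(|X|)\ge S$. For $k>0$, the second condition in (T4) says that $S_u-S_v$ is a non-negative multiple of $b^k-1$, because $b^k-1$ divides $b^j-1$ exactly when $k\mid j$. The case $k<0$ is symmetric, and for $k=0$ the condition is $S_u=S_v$.
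\end{proof}

\section{Terms with a fractional base}\label{sec:fraction}

In this section $\mu=\alpha/\beta$ with coprime $\alpha>\beta>1$, and $\tau$ is a $\mu$-term of size $N$. We bound the exponential variables in a zero of $\tau$.

Negating all leaves of a subterm negates its value and does not affect admissibility. We may therefore assume that {\em all coefficients $\gamma$ are positive}. The argument then depends on the signs of the coefficients $d$ of the linear variables. We call $\tau$ {\em two-sided} if one of them is positive and another is negative, and {\em one-sided} otherwise.

\begin{proposition}\label{pr:one_sided}
If a one-sided term has a zero, then it has a zero in which all exponential variables are at most $2^{O(N)}$.
\end{proposition}

\begin{proof}
Negating all leaves if necessary, assume that all $d\ge0$. Fix a zero, and put $\kappa=\lceil\log_2\mu\rceil$.

Consider a node (T4) with a non-zero value $z'=\gamma\mu^jz$, where $j=ky$. Write $\gamma=g/g'$ with $1\le g,g'\le2^N$. One of the numbers $\alpha^{|j|},\beta^{|j|}$ divides $gz$, and the other divides $g'z'$. Since $\alpha,\beta\ge2$, we get
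\begin{equation}\label{eq:step}
2^{|j|}\le2^N\min(|z|,|z'|),
\end{equation}
and consequently
\[
\max(|z|,|z'|)\le2^N\mu^{|j|}\min(|z|,|z'|)\le\bigl(2^N\min(|z|,|z'|)\bigr)^{\kappa+1}.
\]
Note also that $z$ and $z'$ have the same sign.

Put $B_0=2^N$ and $B_{i+1}=(2^NB_i)^{\kappa+1}$, so that $B_{i+1}\ge2B_i$. Every leaf has value at least $-B_0$. By induction, a node of height $i$ has value at least $-B_i$. Thus all values are at least $-B_N$.

Next, a node of depth $i$ has value at most $B_{N+i}$. This holds for the root, whose value is $0$. It passes to the child of a node (T4) by the estimate above. It passes to a child of a node (T3) because the other child has value at least $-B_N$.

So $|z_v|\le B_{2N}$ for all $v$, and $\log_2B_{2N}=2^{O(N)}$. By~\eqref{eq:step}, the exponential variable of a node with non-zero value is at most $N+\log_2B_{2N}$. The exponential variable of a node with value $0$ can be set to $0$ without changing any values.
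\end{proof}

In a two-sided term the values need not be bounded, but the signs of the linear variables cease to matter. This allows us to work one prime at a time. For a prime $\ell$, let $\nu_\ell$ be the $\ell$-adic valuation, and let $R_\ell=\{r\in\Q : \nu_\ell(r)\ge0\}$. Given integers $c_u,d_u,n_u$ indexed by a finite set, and a subset $J$ of that set, consider the condition
\begin{equation}\label{eq:local}
\sum_{u\in J}c_u\mu^{n_u}\ \in\ \sum_{u\in J}d_u\mu^{n_u}R_\ell .
\end{equation}

\begin{lemma}\label{le:local}
Let $\tau$ be two-sided. There are integers $c_u,d_u$ of absolute value at most $2^N$, indexed by the nodes, and a family $\mathcal J$ of sets of nodes, with the following property. An assignment of the exponential variables extends to a zero of $\tau$ if and only if its levels $n_u$ satisfy~\eqref{eq:local} for all $J\in\mathcal J$ and all primes $\ell$.
\end{lemma}

\begin{proof}
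Fix the exponential variables. Let $\gamma_v$ be the product of the coefficients $\gamma$ strictly above $v$. Put $s_v=\gamma_v\mu^{n_v}>0$ and $Z_v=s_vz_v$. Then, for every inner node $v$, the number $Z_v$ is the sum of the $Z_u$ over the children $u$ of $v$.

Each $z_v$ is an affine function of the linear variables with rational coefficients. At the root, the linear part has coefficients of both signs, so it vanishes on some rational vector with all entries positive. Adding a large and sufficiently divisible multiple of this vector makes all linear variables positive, keeps all values integral, and does not change the value of the root. We may therefore let the linear variables range over $\Z$.

We now have a system of linear equations in integer unknowns, namely the linear variables and the $z_v$. Such a system is solvable over $\Z$ if and only if it is solvable over every $R_\ell$. Indeed, the integers $Q$ for which it becomes solvable over $\Z$ after its constant terms are multiplied by $Q$ form an ideal, and solvability over $R_\ell$ means that this ideal is not contained in $\ell\Z$.

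Fix $\ell$. Put $C_v=\{s_vc\}$ for a leaf (T1), $C_v=s_vdR_\ell$ for a leaf (T2), $C_v=\{0\}$ for the root, and $C_v=s_vR_\ell$ for the other inner nodes. A solution over $R_\ell$ amounts to a choice of numbers $Z_v\in C_v$ in which every inner node is the sum of its children. A {\em cut below $v$} is a set of proper descendants of $v$ with exactly one member on each path from $v$ down to a leaf. We claim that a solution exists if and only if
\begin{equation}\label{eq:cut}
C_v\cap\sum_{u\in K}C_u\ne\emptyset
\end{equation}
for every inner node $v$ and every cut $K$ below $v$.

The condition is necessary because $Z_v=\sum_{u\in K}Z_u$. For the converse, let $A_v$ be the set of values of $Z_v$ that can be attained within the subtree of $v$. Then $A_v=C_v$ for a leaf, and $A_v=C_v\cap\sum A_u$ otherwise, the sum being over the children. We show by induction that $A_v$ equals either $C_v$ or $\sum_{u\in K}C_u$ for some cut $K$ below $v$. By the induction hypothesis, the sum over the children has the form $\sum_{u\in K}C_u$, so it meets $C_v$ by~\eqref{eq:cut}. Both sets are cosets of subgroups of the form $rR_\ell$, $r\in\Q$, and these subgroups are linearly ordered by inclusion. Hence one of the two sets contains the other, which completes the induction. In particular, $A_v$ is non-empty at the root, and the claim follows.

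Finally, let $Q$ be the product of the denominators of all $\gamma$. Then $QC_v=\mu^{n_v}(c_v+d_vR_\ell)$, where $c_v,d_v$ are integers of absolute value at most $2^N$ that depend neither on $\ell$ nor on the exponential variables, and $c_v=0$ for inner nodes. So~\eqref{eq:cut} is condition~\eqref{eq:local} for $J=K\cup\{v\}$.
\end{proof}

The next lemma replaces the deletion of periods in~\cite{FNU}. It shortens all large gaps between levels at once. Splitting a sparse sum at large gaps between its exponents is a familiar device, see~\cite{CKS,Lenstra}.

\begin{lemma}\label{le:gaps}
Let $I$ be a set of at most $N$ indices. For $u\in I$, let $c_u,d_u$ be integers of absolute value at most $2^N$, and let $1\le P\le2^N$ be an integer. For every $n\in\Z^I$ there is $n'\in\Z^I$ such that:
\begin{enumerate}
\item for all $u,v$, the numbers $n'_u-n'_v$ and $n_u-n_v$ have the same sign and are congruent modulo $P$;
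\item $|n'_u-n'_v|\le2^{O(N^2)}$ for all $u,v$;
\item for every $J\subseteq I$ and every prime $\ell$, if~\eqref{eq:local} holds for $n$, then it holds for $n'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the largest divisor of the product of the non-zero $|d_u|$ that is coprime to $\alpha\beta$. Put $\Pi=P\varphi(D)\le2^{N+N^2}$, where $\varphi$ is Euler's function. Define an increasing sequence by
\[
T_0=0,\qquad T_{i+1}=2\bigl\lceil\log_2\bigl(N2^N\alpha^{NT_i}\bigr)\bigr\rceil .
\]
Then $T_N\le2^{O(N^2)}$.

Sort the numbers $n_u$. There are fewer than $N$ gaps between consecutive ones, so for some $i<N$ no gap lies in the interval $(T_i,T_{i+1}]$. Put $w=NT_i$ and $\rho=T_{i+1}/2$. The gaps larger than $2\rho$ divide $I$ into {\em clusters}, and within a cluster the $n_u$ differ by at most $w$. We obtain $n'$ by translating each cluster by a multiple of $\Pi$, keeping the order of the clusters, so that all gaps between consecutive clusters lie in $(2\rho,2\rho+\Pi]$. Properties (1) and (2) are immediate. To prove (3), fix $J$ and $\ell$.

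Suppose first that $\ell\mid\alpha\beta$, so that $\varepsilon=\nu_\ell(\mu)$ is a non-zero integer. For a cluster $C$, let $m_C=\min_{u\in C}n_u$. The {\em items} of $C$ are the sum $\sigma_C=\sum_{u\in J\cap C}c_u\mu^{n_u}$ and the numbers $d_u\mu^{n_u}$ for $u\in J\cap C$. Each item has the form $\mu^{m_C}\eta$, where $\eta$ does not change when the cluster is translated. Moreover, $\beta^w\eta$ is an integer of absolute value at most $N2^N\alpha^w\le 2^\rho$, and $\beta^w\le2^\rho$. So $|\nu_\ell(\eta)|\le\rho$ if $\eta\ne0$, and the valuation of a non-zero item of $C$ lies in
\[
[\varepsilon m_C-\rho,\ \varepsilon m_C+\rho].
\]
For different clusters these intervals are disjoint, and they come in the same order for $n$ and for $n'$. Thus the same items vanish for $n$ and for $n'$, and the valuations of any two non-zero items compare in the same way. Also, the non-zero $\sigma_C$ have distinct valuations, so~\eqref{eq:local} is equivalent to
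\[
\min_C\nu_\ell(\sigma_C)\ \ge\ \min_{u\in J}\nu_\ell(d_u\mu^{n_u}),
\]
where $\nu_\ell(0)=\infty$. This inequality holds for $n$ if and only if it holds for $n'$.

Now let $\ell\nmid\alpha\beta$. If $d_u=0$ for all $u\in J$, then~\eqref{eq:local} does not depend on $\ell$, and the previous case applies. Otherwise the right side of~\eqref{eq:local} is $\ell^jR_\ell$, where $j=\min_{u\in J}\nu_\ell(d_u)$ does not depend on $n$. Since $\ell^j\mid D$, we have $\mu^\Pi\equiv1$ modulo $\ell^jR_\ell$. Since $n'_u\equiv n_u\pmod\Pi$, the left sides for $n$ and $n'$ are congruent modulo $\ell^jR_\ell$.
\end{proof}

\begin{proposition}\label{pr:two_sided}
If a two-sided term has a zero, then it has a zero in which all exponential variables are at most $2^{O(N^2)}$.
\end{proposition}

\begin{proof}
Let $n$ be the vector of levels of a zero, and let $P\le2^N$ be the product of the non-zero $|k|$ in $\tau$. Apply Lemma~\ref{le:gaps} to the numbers $c_u,d_u$ from Lemma~\ref{le:local}. Condition~\eqref{eq:local} is unchanged when the same integer is added to all levels, so we may assume that $n'$ vanishes at the root.

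Let $u$ be a child of $v$. If $v$ has no exponential variable, then $n_u=n_v$, and hence $n'_u=n'_v$. Otherwise $n_u-n_v=ky$ with $k\ne0$ and $y\in\N$. By Lemma~\ref{le:gaps}(1) and (2), we have $n'_u-n'_v=ky'$ with $y'\in\N$ and $y'\le2^{O(N^2)}$. So $n'$ is the vector of levels of the assignment formed by the numbers $y'$. By Lemma~\ref{le:gaps}(3) and Lemma~\ref{le:local}, this assignment extends to a zero.
\end{proof}

\begin{corollary}\label{co:fraction}
Whether a $\mu$-term has a zero can be decided in exponential time.
\end{corollary}

\begin{proof}
By Propositions~\ref{pr:one_sided} and~\ref{pr:two_sided}, it suffices to try the $2^{O(N^3)}$ assignments in which all exponential variables are at most $2^{O(N^2)}$. Each of them leaves an integer linear program in the linear variables and the $z_v$. It has at most $2N$ unknowns, and its coefficients have binary length $2^{O(N^2)}$. By Kannan's theorem~\cite{Kannan}, feasibility of an integer program of length $L$ with $s$ unknowns is decidable in time $s^{O(s)}L^{O(1)}$.
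\end{proof}

\section{Knapsack problem in generalized Baumslag--Solitar groups}\label{sec:main}

We now combine the results of the preceding sections.

\begin{theorem}\label{th:main}
Let $G$ be a GBS group with virtually cyclic modular group, and let $\mu$ be its modulus. Then $\KP(G)$ is decidable in exponential time. If $\mu$ is an integer, then $\KP(G)\in\NP$.
\end{theorem}

\begin{proof}
If $\mu$ is an integer, Propositions~\ref{pr:reduction} and~\ref{pr:integer} give $\KP(G)\in\NP$, and therefore an exponential time algorithm. Otherwise, run through the exponentially many branches of the procedure of Proposition~\ref{pr:reduction}, and apply Corollary~\ref{co:fraction} to each output.
\end{proof}

The next statement follows from known results and standard arguments (cf.~\cite{MNU,GLZ} for the first part). We include it to complete the picture.

\begin{proposition}\label{pr:known}
Let $G$ be a GBS group of modulus $\mu$.
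\begin{enumerate}
\item If $\mu>1$, then $\KP(G)$ is $\NP$-hard.
\item If $\mu=1$, then $\KP(G)\in\P$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take $h\in G$ with $\Delta(h)>1$. There are integers $0<B<A$ with $ha^Bh^{-1}=a^A$. If $z=As+r$ with $0\le r<A$, then $a^z=a^rha^{Bs}h^{-1}$ and $Bs\le(B/A)z$. Iterating, we write $a^z$ in polynomial time as a product of $O(1+\log z)$ generators. So the solvability over $\N$ of an equation $c_1x_1+\cdots+c_mx_m=c$, with positive coefficients in binary, reduces to $\KP(G)$. That problem is $\NP$-complete~\cite{Lueker}.

(2) By~\cite{Levitt}, $G$ is virtually a direct product of a free group and $\Z$. So it has a normal subgroup $H$ of some finite index $s$ that embeds in $F_2\times\Z$. Given a solution of $g_1^{x_1}\cdots g_m^{x_m}=g$, write $x_i=sx'_i+r_i$ with $0\le r_i<s$, and put $u_i=g_1^{r_1}\cdots g_{i-1}^{r_{i-1}}$. The equation becomes
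\[
(u_1g_1^su_1^{-1})^{x'_1}\cdots(u_mg_m^su_m^{-1})^{x'_m}=gu_{m+1}^{-1},
\]
an instance of $\KP(H)$ of polynomial size. Every positive instance of $\KP(F_2\times\Z)$ has a solution bounded by a fixed polynomial in its size~\cite{LZ18,Lohrey}. Hence the same holds for $G$.

By~\cite[Section~2]{FNU}, it follows that $\KP(G)$ reduces to the problem $\AGP(G)$, which asks whether an acyclic automaton accepts a word that is trivial in $G$. Taking the product of the automaton with the coset graph of $H$ reduces $\AGP(G)$ to $\AGP(H)$. The latter is in $\P$, since $\AGP(F_2\times\Z)\in\P$ by~\cite[Section~2]{FNU}.
\end{proof}

\begin{corollary}\label{co:bs}
For all non-zero integers $p,q$, the problem $\KP(BS(p,q))$ is decidable in exponential time. It is in $\P$ if $|p|=|q|$, and $\NP$-hard otherwise. If $|p|\ne|q|$ and one of $p,q$ divides the other, it is $\NP$-complete.
\end{corollary}

We conclude by showing what an extension of Theorem~\ref{th:main} to all GBS groups would involve. Consider the GBS group
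\[
G_0=\langle a,s,t,u\mid sas^{-1}=a^2,\ tat^{-1}=a^3,\ uau^{-1}=a\rangle .
\]

\begin{proposition}\label{pr:units}
If $\KP(G_0)$ is decidable, then there is an algorithm that, given integers $c_1,\ldots,c_m,c$, decides whether
\begin{equation}\label{eq:units}
c_12^{x_1}3^{y_1}+\cdots+c_m2^{x_m}3^{y_m}=c
\end{equation}
has a solution in $\N$.
\end{proposition}

\begin{proof}
Consider the equation
\[
\prod_{i=1}^m u^i\,s^{x_i}t^{y_i}a^{c_i}(t^{-1})^{y'_i}(s^{-1})^{x'_i}\,u^{-i}=a^c .
\]
Moving the constants to the right by conjugation turns it into an instance of $\KP(G_0)$. Sending $a$ to $1$ maps $G_0$ onto the free group on $s,t,u$, in which the subgroups $u^i\langle s,t\rangle u^{-i}$ generate their free product. So every solution has $x'_i=x_i$ and $y'_i=y_i$ for all $i$. Under these conditions the $i$-th factor equals $a^{c_i2^{x_i}3^{y_i}}$, and the equation is equivalent to~\eqref{eq:units}.
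\end{proof}

\end{document}
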